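# Thermodynamic modes selected by a mobility edge in an end-coupled quantum Otto cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum Otto cycle on a Biddle–Das Sarma chain of length $L$, with population-preserving isolated strokes and baths that act on one end of the chain for a time $\tau$. We derive its heat and work in the thermodynamic limit, with proofs. For $L\ll\tau=e^{o(L)}$, exactly the levels above the mobility edge take part. The completely thermalized cycle studied previously is recovered only for $\tau\gtrsim e^{2\gamma_{\max}L}$, with an explicit exponent $\gamma_{\max}$. In the first regime we obtain the mode boundaries in two limits. There the heater disappears, and the Carnot values of the efficiency and coefficient of performance can be approached. For every hopping range, the cycle has *engine* and *refrigerator* windows that no completely thermalized cycle can reach, whatever its unitary strokes.

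## I. Introduction

Ever since the maser was recognized as a heat engine [1], quantum thermodynamics has asked how the spectrum of a working medium determines its function. The Otto cycle suits this question because it exchanges heat and work in separate strokes. It can run as an engine, a refrigerator, a heater or an accelerator [2].

Localized systems make interesting working media because their eigenstates can be tuned [3,4]. Zhou, Cheng and Gao [5] computed mode diagrams for the Biddle–Das Sarma chain [6], which has an exact mobility edge. They found two modes for state-frozen strokes and four for adiabatic strokes, and proposed widening the engine and refrigerator windows. Cheng *et al.* [7] then studied finite-rate strokes and finite contacts numerically in a related chain, without claiming a thermodynamic limit.

The adiabatic diagrams of Ref. [5] assume that each bath thermalizes every level. They therefore depend on the eigenvalues alone, and not on whether the eigenstates are localized. Incomplete thermalization at a level-independent rate only rescales the heats [8]. A local bath behaves differently. Its slowest relaxation rate is set by the smallest boundary density of an eigenstate, and Ref. [9] found this rate to be exponentially small, using an assumed exponential profile and numerics. Energy filtering is also known to help thermal machines [10]. It has been imposed through engineered bath spectra in Otto cycles [11], and obtained from a mobility edge in steady-state thermoelectrics [4]. These results raise two questions. Which levels does a local bath actually cycle in a given time? Can the answer produce modes that no improvement of the strokes could?

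We answer both for the model of Ref. [5]. This requires the boundary densities of all but a vanishing fraction of the eigenstates of a finite chain, on both sides of the edge. Section II states that result. Section III defines the cycle, Sec. IV derives its modes, and Sec. V summarizes. The appendices prove the result of Sec. II.

## II. Biddle–Das Sarma model

We set the hopping scale and $k_B$ to one. The fermionic Hamiltonian is $\hat H=\sum_{n,m=1}^L h_{nm}\hat c_n^\dagger\hat c_m$, with

$$h_{nm}=e^{-p|n-m|}\quad(n\ne m),\qquad h_{nn}=V\cos 2\pi\alpha n , \tag{1}$$

where $p,V>0$. The frequency is Diophantine: $\|n\alpha\|\ge c_0|n|^{-\nu}$ for $n\neq0$, where $\|\cdot\|$ is the distance to the integers. The golden mean is an example. The mobility edge is [6,12]

$$E_c=V\cosh p-1,$$

and the extended states lie above it. The inverse localization length that will appear is

$$\gamma(E)=\begin{cases}p,&|E+1|\le V,\\ p-\operatorname{arccosh}\dfrac{|E+1|}{V},&V\le |E+1|\le V\cosh p,\\ 0,&\text{otherwise.}\end{cases} \tag{2}$$

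Let $E_1\le\dots\le E_L$ be the eigenvalues of $h$, with orthonormal eigenvectors $\psi_j$. Let $\Sigma_V$ and $N_V$ be the spectrum and the integrated density of states of the infinite chain. The function $N_V$ is continuous (Appendix A). We label levels by $\kappa\in[0,1)$ and define

$$E_V(\kappa)=\inf\{E:N_V(E)>\kappa\},\qquad \gamma_V(\kappa)=\gamma(E_V(\kappa)),\qquad \kappa_c(V)=N_V(E_c).$$

The function $E_V$ is strictly increasing and right-continuous. For all but countably many $\kappa$, $E_{\lceil\kappa L\rceil}\to E_V(\kappa)$.

The min–max principle gives $|E_V(\kappa)-E_{V'}(\kappa)|\le|V-V'|$. The matrix $G_{nm}=e^{-p|n-m|}$, diagonal included, obeys $G\ge\tanh(p/2)$, and $(h+1)/V=G/V+\cos2\pi\alpha n$. Hence, for $V<V'$,

$$\frac{E_j(V)+1}{V}-\frac{E_j(V')+1}{V'}\ge\tanh\frac p2\,\Big(\frac1V-\frac1{V'}\Big). \tag{3}$$

Thus each level crosses the mobility edge at most once, and $\gamma_V(\kappa)$ and $\kappa_c(V)$ are nondecreasing in $V$.

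Our measure of localization is the boundary weight $g_j=|\psi_j(1)|^2$.

**Theorem 1.** *(a) For every $V>0$,*

$$\lim_{\delta\to0}\limsup_{L\to\infty}\frac1L\#\{j>\kappa_cL:\ g_j<\delta/L\}=0 .$$

*(b) For every $V>0$, every $s>0$ and every interval $J\subset(0,\kappa_c)$,*

$$\limsup_{L\to\infty}\frac1L\#\{j:\ j/L\in J,\ g_j\ge e^{-sL}\}\le\int_J\min\Big\{1,\frac{s}{2\gamma_V(\kappa)}\Big\}\,d\kappa .$$

*For Lebesgue-almost every $V$, the limit exists and equality holds.*

Related results are the Christoffel-function asymptotics in the absolutely continuous spectrum of ergodic Jacobi matrices [13] and the equidistribution of localization centers for random potentials [14]. Theorem 1 concerns the finite eigenvectors of the long-range matrix (1), at its fixed phase and on both sides of the edge.

## III. Quantum Otto cycle

The chain meets a hot bath at potential $V_i$ and a cold bath at potential $V_f$. We write $\vartheta=T_c/T_h<1$. Both baths have chemical potential $\mu$, and Ref. [5] corresponds to $\mu=0$. Heat is the change of $\langle\hat H-\mu\hat N\rangle$ during a contact, and the work output is $W=Q_h+Q_c$. The modes are:

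1. *Heat engine*: $Q_h>0$, $Q_c<0$, $W>0$.
2. *Refrigerator*: $Q_h<0$, $Q_c>0$, $W<0$.
3. *Heater*: $Q_h<0$, $Q_c<0$, $W<0$.
4. *Accelerator*: $Q_h>0$, $Q_c<0$, $W<0$.

*Isolated strokes.* We use the adiabatic protocol of Ref. [5], which preserves the occupation $n_j$ of the $j$th level.

*Contacts.* Each bath is a Fermi reservoir with flat spectral density, tunnel-coupled to site 1. In the weak-coupling limit at fixed $L$ [15],

$$\dot n_j=-\Gamma g_j\Big[n_j-f\Big(\frac{E_j-\mu}{T}\Big)\Big],\qquad f(x)=\frac1{1+e^x}. \tag{4}$$

In a degenerate eigenspace, we choose a basis with at most one vector that is nonzero at site 1. Each contact lasts a time $\tau/\Gamma$.

Let $f_j^h$ and $f_j^c$ be the equilibrium occupations at the two contacts. Put $\lambda_j^h=1-e^{-\tau g_j(V_i)}$ and $\lambda_j^c=1-e^{-\tau g_j(V_f)}$. In the limit cycle, the occupations after the two contacts obey

$$n_j^h-n_j^c=\lambda_j^h(f_j^h-n_j^c)=\lambda_j^c(n_j^h-f_j^c).$$

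Solving gives $n_j^h-n_j^c=w_j(f_j^h-f_j^c)$, where

$$w_j=\frac{\lambda_j^h\lambda_j^c}{\lambda_j^h+\lambda_j^c-\lambda_j^h\lambda_j^c},\qquad \lambda_j^h+\lambda_j^c-1\le w_j\le\min(\lambda_j^h,\lambda_j^c). \tag{5}$$

We set $w_j=0$ if both factors vanish. The heats are

$$Q_h=\sum_jw_j\,[E_j(V_i)-\mu](f_j^h-f_j^c),\qquad Q_c=-\sum_jw_j\,[E_j(V_f)-\mu](f_j^h-f_j^c). \tag{6}$$

The adiabatic cycle of Ref. [5] is the case $w_j\equiv1$.

## IV. Multiple thermodynamic modes

### A. Dependence on the contact time

The step functions $\kappa\mapsto w_{\lceil\kappa L\rceil}$ are bounded, so they have weak limit points $w(\kappa)$. Along the corresponding subsequence, $Q_{h,c}/L\to q_{h,c}$, with

$$q_h=\int_0^1w\,(E_{V_i}-\mu)\,F\,d\kappa,\qquad q_c=-\int_0^1w\,(E_{V_f}-\mu)\,F\,d\kappa, \tag{7}$$

$$F(\kappa)=f\Big(\frac{E_{V_i}(\kappa)-\mu}{T_h}\Big)-f\Big(\frac{E_{V_f}(\kappa)-\mu}{T_c}\Big).$$

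Let $V_+$ and $V_-$ be the larger and the smaller of $V_i,V_f$, and let $\kappa_*=\kappa_c(V_+)$. For $s\ge0$, set $\Theta_V(\kappa)=1$ above $\kappa_c(V)$ and $\Theta_V(\kappa)=\min\{1,s/2\gamma_V(\kappa)\}$ below it.

**Theorem 2.** *Let $L\to\infty$.*

*(a) If $\tau/L\to0$, then $w=0$.*

*(b) If $\tau/L\to\infty$ and $L^{-1}\ln\tau\to0$, then for all $V_i,V_f>0$,*

$$w(\kappa)=\begin{cases}1,&\kappa>\kappa_*,\\0,&\kappa<\kappa_*.\end{cases} \tag{8}$$

*(c) If $L^{-1}\ln\tau\to s\in(0,\infty)$, then for almost all $V_i,V_f$, every limit point satisfies*

$$\Theta_{V_+}+\Theta_{V_-}-1\le w\le\Theta_{V_+}. \tag{9}$$

*In particular, $w\equiv1$ if and only if $s\ge2\gamma_{\max}$, where $\gamma_{\max}=\gamma_{V_+}(0)$.*

*Proof.* Part (a) follows from $\sum_jw_j\le\tau\sum_jg_j=\tau$.

In cases (b) and (c), consider $\lambda_j=1-e^{-\tau g_j}$ at one potential $V$. Above $\kappa_c(V)$, Theorem 1(a) and $\tau/L\to\infty$ give $\lambda_j\to1$ for all but $o(L)$ levels. Below it, for any $\delta>0$, we have $\lambda_j\to0$ when $g_j<e^{-(s+\delta)L}$ and $\lambda_j\to1$ when $g_j\ge e^{-(s-\delta)L}$. By Theorem 1(b), the step functions of $\lambda_j$ converge weakly to $\Theta_V$. For $s=0$, this uses only the upper bound, which holds for every $V$.

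Equation (3) gives $\Theta_{V_+}\le\Theta_{V_-}$, so Eq. (5) yields Eq. (9). For $s=0$, the two sides of Eq. (9) force Eq. (8). Finally, $\Theta_{V_+}\equiv1$ exactly when $s\ge2\gamma_{\max}$. ∎

Since $\min\Sigma_V\le-V$, we have $\gamma_{\max}=p$ whenever $V_+\ge1/2$. Complete thermalization through the end then takes a time of exponential order $e^{2pL}$. For the values $p=0.75$ and $L=610$ used in Ref. [5], the exponent is $2pL=915$. Throughout the range $L\ll\tau=e^{o(L)}$, the machine is instead described by Eq. (8). We call this the *filtered cycle*.

### B. Mode diagram of the filtered cycle

Let $E_\top(V)=\max\Sigma_V$. This function is convex and even, with $E_\top(0)=2/(e^p-1)$. The dual operator of Appendix A has $E_\top(0)$ as a diagonal entry and has nonzero hopping. Hence $E_\top(V)>E_\top(0)$ for $V>0$, and convexity makes $E_\top$ strictly increasing there.

By Eq. (3), $(E_\top+1)/V$ decreases strictly from $\infty$ to $1$. There is therefore a unique $V^*$ with

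$$E_\top(V^*)=V^*\cosh p-1 .$$

For $V_+\ge V^*$, the filtered cycle exchanges no heat per site. For $V_+<V^*$, the lowest participating level has the energies

$$\omega_i=E_{V_i}(\kappa_*)-\mu,\qquad\omega_f=E_{V_f}(\kappa_*)-\mu .$$

**Theorem 3.** *Take either of the following limits:*

*(i) $T_h\to0$ at fixed $\vartheta$, $\mu$, $V_i$ and $V_f$, with $V_+<V^*$;*

*(ii) $V_+\uparrow V^*$ with all other parameters fixed, so that $\omega_i$ and $\omega_f$ tend to the corresponding values of $E_\top-\mu$.*

*If the limiting $\omega_i,\omega_f$ are positive, the filtered cycle is eventually*

| Condition | Mode | Limiting performance |
|---|---|---|
| $\omega_f/\omega_i<\vartheta$ | refrigerator | $Q_c/\lvert W\rvert\to\omega_f/(\omega_i-\omega_f)$ |
| $\vartheta<\omega_f/\omega_i<1$ | heat engine | $W/Q_h\to1-\omega_f/\omega_i$ |
| $\omega_f/\omega_i>1$ | accelerator | |

*Proof.* It suffices to show that $q_h\sim\omega_iZ$ and $q_c\sim-\omega_fZ$, where $Z$ has the sign of $\omega_f/\omega_i-\vartheta$.

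(i) Suppose $\omega_i/T_h<\omega_f/T_c$, and let $Z=\int_{\kappa_*}^1f((E_{V_i}-\mu)/T_h)\,d\kappa$. Since $E_{V_i}$ is right-continuous and strictly increasing, $Z=e^{-(\omega_i+o(1))/T_h}$, and the normalized integrand concentrates at $\kappa_*$. The cold term of $F$ is at most $e^{-\omega_f/T_c}=o(Z)$. Right-continuity of $E_{V_i}$ and $E_{V_f}$ gives the claim. In the opposite case, the cold term dominates and $Z<0$.

(ii) The Lipschitz bound on the levels and the continuity of $N_{V^*}$ give $\kappa_*\to1$. All participating energies then converge uniformly to $\omega_i$ and $\omega_f$. The claim holds with $Z=(1-\kappa_*)[f(\omega_i/T_h)-f(\omega_f/T_c)]$. ∎

These are the rules for a single two-level system, and they leave no room for a heater. In limit (i), the lowest extended level plays the role of that system, so the mode boundaries depend directly on the mobility edge.

In limit (ii), take $V_i\uparrow V^*$. As $\mu$ ranges over $(-\infty,E_\top(V_f))$, the ratio $\omega_f/\omega_i$ takes every value in $(0,1)$. For any two temperatures, the filtered cycle can therefore come arbitrarily close to the Carnot efficiency or to the Carnot coefficient of performance. The output per site stays positive but becomes small, as for any narrow filter [10].

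### C. Comparison with complete thermalization

Consider a cycle in which both contacts prepare Gibbs states, with entropies $S_h$ and $S_c$. Allow the strokes to be arbitrary unitaries on Fock space. This includes both protocols of Ref. [5], all finite-time ramps and all shortcuts to adiabaticity. The strokes preserve entropy, so positivity of the relative entropy gives

$$Q_h\le T_h(S_h-S_c),\qquad Q_c\le T_c(S_c-S_h). \tag{10}$$

Such a cycle cannot be an engine if $S_h<S_c$, and it cannot be a refrigerator if $S_h>S_c$. The filtered cycle escapes both restrictions.

**Theorem 4.** *For every $p>0$, there is a nonempty open set of parameters $(V_i,V_f,T_h,T_c,\mu)$ on which the filtered cycle is an engine, while for large $L$ no completely thermalized cycle is an engine. The same holds for refrigerators. If $\coth(p/2)\ge\cosh^2p$, which includes all $p\le0.9$, the engine statement also holds at $\mu=0$.*

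*Proof.* In each case we find $V_f<V^*$, $\mu$ and temperatures such that, at $V_i=V^*$, Theorem 3(ii) assigns the desired mode while Eq. (10) strictly excludes it. Taking $V_i$ slightly below $V^*$ then finishes the proof, because the limiting heats and entropies per site are continuous in all parameters.

The second moment of $E-\mu$ under $dN_V$ is

$$m(V)^2=\mu^2+\frac2{e^{2p}-1}+\frac{V^2}2 . \tag{11}$$

The limiting entropy per site is $\ln2-m^2/8T^2+O(T^{-4})$. At high temperature and fixed $\vartheta$, the difference $S_h-S_c$ therefore has the sign of $m(V_f)/m(V_i)-\vartheta$, when this is nonzero.

*Refrigerator.* Fix $V_f<V^*$ and let $\mu\uparrow E_\top(V_f)$. Then $\omega_f/\omega_i\to0$, while $m(V_f)/m(V^*)$ stays bounded below. Choose $\vartheta$ between these two ratios and take high temperatures.

*Engine at $\mu=0$.* We have

$$\frac{E_\top(0)}{m(0)}=\sqrt{2\coth(p/2)},\qquad\frac{E_\top(V^*)}{m(V^*)}<\sqrt2\cosh p .$$

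Under the stated condition, $\omega_f/\omega_i>m(V_f)/m(V^*)$ for small $V_f$. Choose $\vartheta$ between these ratios and take high temperatures.

*Engine for every $p$.* First, $\Sigma_{V^*}$ has a gap. Otherwise it would be an interval on which the logarithmic potential of $dN_{V^*}$ equals $\ln(V^*/2)$, by Eq. (A2). Then $dN_{V^*}$ would be the arcsine law on an interval of length $2V^*$. That law has variance $V^{*2}/2$, which contradicts Eq. (11).

Let $\kappa_0\in(0,1)$ label a gap. Its edges $E_V(\kappa_0-)$ and $E_V(\kappa_0)$ are continuous in $V$, and they coincide at $V=0$, where the spectrum is an interval. Choose $\mu$ inside the gap at $V^*$ and different from that common value. One of the edges then equals $\mu$ at some $V_f\in(0,V^*)$. Thus $\mu\in\Sigma_{V_f}$ and $\mu<E_\top(V_f)$, so $0<\omega_f<\omega_i$.

Fix $\vartheta<\omega_f/\omega_i$ and lower both temperatures. The hot entropy per site decays as $e^{-(d+o(1))/T_h}$, where $d=\operatorname{dist}(\mu,\Sigma_{V^*})>0$. The cold entropy per site is $e^{-o(1)/T_c}$, because every neighborhood of $\mu$ has positive $dN_{V_f}$ measure. Hence $S_h<S_c$ at low temperature. ∎

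The same moments also show that state-frozen strokes are not limited to the two modes reported in Ref. [5]. Put $M_{ab}=m(0)^2+V_aV_b/2$ and assume complete thermalization. To leading order at high temperature,

$$4q_h=\frac{M_{if}}{T_c}-\frac{M_{ii}}{T_h},\qquad 4q_c=\frac{M_{if}}{T_h}-\frac{M_{ff}}{T_c}.$$

For $V_i>V_f$, increasing $\vartheta$ gives an engine, an accelerator, a heater and a refrigerator in turn. The boundaries are $V_f/V_i<M_{if}/M_{ii}<M_{ff}/M_{if}<1$. These frozen cycles still obey Eq. (10).

## V. Summary

We determined which levels of the Biddle–Das Sarma chain take part in an end-coupled Otto cycle. A vanishing fraction does so for $\tau\ll L$, and exactly the extended levels do so for $L\ll\tau=e^{o(L)}$. Complete thermalization sets in at $\tau\approx e^{2\gamma_{\max}L}$. In the intermediate regime, the mobility edge opens engine and refrigerator windows that lie beyond every choice of unitary strokes in the completely thermalized cycle.

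The results assume weak coupling at fixed $L$ and ideal adiabatic strokes. They concern work per cycle, and do not give extensive power. At exponential times, Eq. (9) only bounds the weight of levels that are incompletely thermalized at both contacts. Finding that weight and treating finite bath coupling are natural next steps.

## Appendix A: Spectral input

Write $r=e^{-p}$, $c=\cosh p$, $\sigma=\sinh p$ and $z=E+1$. Let $B$ be diagonal with $B_n=z-V\cos2\pi\alpha n$, so that $E-h=B-G$. Let $(\Delta\chi)_n=\chi_{n+1}+\chi_{n-1}$, and let $h_I$ be the restriction of $h$ to an interval $I\subset\mathbb Z$. Constants $C$ are independent of $L$ and may change between formulas. We use the Thouless formula, Johnson's theorem and Sturm oscillation in their standard forms [16].

*Density of states.* For continuous $\varphi$, polynomial approximation and the equidistribution of $n\alpha$ give

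$$\frac{\operatorname{Tr}\varphi(h_I)}{|I|}\to\int\varphi\,dN_V,\qquad \frac1L\operatorname{Tr}\big[1_{[1,xL]}\,\varphi(h_{[1,L]})\big]\to x\int\varphi\,dN_V . \tag{A1}$$

Here $0\le x\le1$, and the first limit is uniform in the position of $I$.

*Subcriticality.* For $b>1$, consider the cocycle over $x\mapsto x+\alpha$ given by

$$S_{a,b}(x)=\begin{pmatrix}2a-\dfrac{2\sigma/V}{b-\cos2\pi x}&-1\\[2mm]1&0\end{pmatrix}.$$

This is the generalized Aubry–André cocycle. Its exponent was computed in Ref. [12] from Avila's global theory [17], and we use the following consequence. If $S_{a,b}$ is not uniformly hyperbolic and $|a|<b$, then it is *subcritical*: its Lyapunov exponent vanishes for all small imaginary shifts of $x$.

*Duality.* The infinite chain has the same spectrum and density of states as the Schrödinger operator [12]

$$\tfrac V2\Delta+\frac{\sigma}{c-\cos2\pi\alpha n}-1,$$

whose cocycle is $S_{z/V,c}$. In particular, $N_V$ is continuous. Let $u(E)=\int\ln|E-E'|\,dN_V(E')$. By the Thouless formula, $u-\ln(V/2)$ is the exponent of this cocycle, so $u$ is continuous [18]. Since $G>0$, we have $z>-V$ on the spectrum. Subcriticality therefore gives

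$$u(E)=\ln(V/2)\qquad\text{for }E\in\Sigma_V,\ E<E_c . \tag{A2}$$

*Reducibility.* For Diophantine $\alpha$, a subcritical analytic Schrödinger cocycle $S$ is almost reducible [19]. Combined with Eliasson's theorem [20], this has the following standard consequence. If the rotation number $\rho$ satisfies $\inf_{n\in\mathbb Z}(1+|n|)^2\|2\rho-n\alpha\|>0$, then

$$S(x)=Z(x+\alpha)\,R\,Z(x)^{-1}, \tag{A3}$$

with a constant rotation $R$ and an analytic map $Z:\mathbb R/2\mathbb Z\to SL(2,\mathbb R)$. The condition on $\rho$ holds almost everywhere.

## Appendix B: Proof of Theorem 1(a)

Let $E>E_c$, so that $B_n\ge(c-1)V>0$. On $\mathbb Z$, we have $2\sigma G^{-1}=2c-\Delta$. On $[1,L]$, the same formula holds with $r$ subtracted from the two corner diagonal entries. For an eigenvector $\psi$, the vector $\chi=G\psi=B\psi$ thus obeys

$$\chi_{n+1}+\chi_{n-1}=(2c-2\sigma/B_n)\chi_n,\qquad\chi_0=r\chi_1 .$$

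The cocycle of this recursion is $S_{c,z/V}$.

The identity $B-G=G(G^{-1}-B^{-1})B$ shows that $E\in\Sigma_V$ exactly when $2c$ lies in the spectrum of $\Delta+2\sigma/B$. For such $E$, the cocycle is not uniformly hyperbolic. It is subcritical because $c<z/V$.

*Counting eigenvalues.* On $[1,L]$, put $Y=B^{-1/2}GB^{-1/2}>0$. The matrices $G-B$ and $B^{-1}-G^{-1}$ are congruent to $Y-1$ and $1-Y^{-1}$, so they have equally many positive eigenvalues. Up to an error of 2, the number $\#\{j:E_j>E\}$ therefore counts the eigenvalues of $\Delta+2\sigma/B$ on $[1,L]$ above $2c$. By Sturm oscillation it equals $2\rho L+o(L)$, so $2\rho=1-N_V(E)$.

When Eq. (A3) holds, the error is $O(1)$, because the lifted angle of a solution is then a linear function of $n$ plus a bounded one. All products of consecutive transfer matrices are bounded as well.

For an integer $K$, let $\mathcal K_K$ be the set of $\kappa\in(\kappa_c,1)$ such that, at $E=E_V(\kappa)$:

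- all these products have norm at most $K$;
- $|\#\{j:E_j\le E\}-\kappa L|\le K$ for every $L$.

We have shown that $|\mathcal K_K|\to1-\kappa_c$ as $K\to\infty$.

*Passing to the finite chain.* At least $L|\mathcal K_K|$ indices have the form $j=\lceil\kappa L\rceil$ with $\kappa\in\mathcal K_K$. Apart from $O(K)$ indices near $1$ and $L$, both $E_j$ and $E_V(\kappa)$ lie in $[E_{j-K-1},E_{j+K+1}]$. The lengths of these intervals sum to at most $CK$. For any fixed $\xi>0$, all but $CKL/\xi+O(K)$ of these indices therefore satisfy

$$|E_j-E_V(\kappa)|\le\xi/L .$$

Replacing $E_V(\kappa)$ by $E_j$ changes each transfer matrix by at most $C\xi/L$. Products of length at most $L$ then have norm at most $K(1+CK\xi/L)^L\le Ke^{CK\xi}$. Since $B_n$ is bounded above and below, $|\psi_j(n)|\le C_{K,\xi}|\psi_j(1)|$ for every $n$. Normalization gives $g_j\ge C_{K,\xi}^{-2}/L$. Letting $\delta\to0$, then $\xi\to\infty$, then $K\to\infty$ proves (a). ∎

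## Appendix C: Proof of Theorem 1(b)

Step 3 adapts Jitomirskaya's interpolation argument [21] to the long-range chain. Step 4 controls resonances with the open end, and Step 5 counts the localization centers.

**Step 1: a product estimate.** Let $|\zeta|\le1$ and $v_n=|1-\zeta e^{2\pi in\alpha}|$. For every $\varepsilon>0$, uniformly in $\zeta$ and in the interval $I$,

$$C_\varepsilon^{-1}e^{-\varepsilon|I|}\min_Iv_n\le\prod_Iv_n\le C_\varepsilon e^{\varepsilon|I|}. \tag{C1}$$

To prove this, replace $v_n$ by $\max(v_n,\delta)$ with $\delta\le1/2$. The truncated logarithms form an equicontinuous family of functions of $n\alpha$. By Jensen's formula, their means tend to zero with $\delta$, uniformly in $\zeta$. Uniform equidistribution gives both bounds for the truncated product, and hence the upper bound in Eq. (C1).

Two sites with $v_n,v_{n'}<\delta'\le\delta$ satisfy $\|(n-n')\alpha\|<\delta'$. Apart from the minimizer, there are thus at most $|I|(\delta'/c_0)^{1/\nu}$ such sites. Undoing their truncation lowers the logarithm of the product by at most

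$$|I|\int_0^\delta(\delta'/c_0)^{1/\nu}\,\frac{d\delta'}{\delta'}=|I|\,\nu\,(\delta/c_0)^{1/\nu}.$$

Taking $\delta$ small proves the lower bound.

**Step 2: transfer matrices.** For a normalized eigenvector $\psi$ with eigenvalue $E$, and for $1\le n\le L+1$, define

$$X_n=\begin{pmatrix}X_n^-\\X_n^+\end{pmatrix},\qquad X_n^-=\sum_{m<n}r^{n-m}\psi(m),\qquad X_n^+=\sum_{m\ge n}r^{m-n}\psi(m).$$

Then $|X_n|\le C$ and $\psi(n)=X_n^+-rX_{n+1}^+$. The eigenvalue equation reads $B_n\psi(n)=X_n^-+X_n^+$. Direct substitution gives

$$M_nX_n=B_nX_{n+1},\qquad\operatorname{adj}(M_n)X_{n+1}=B_nX_n,\qquad M_n=\begin{pmatrix}r(B_n+1)&r\\-1/r&(B_n-1)/r\end{pmatrix}. \tag{C2}$$

For an interval $I$, let $M_I$ be the ordered product of the $M_n$. Put $\pi_I=\prod_IB_n$ and $D_I=\det(E-h_I)$. Then

$$(M_I)_{22}=r^{-|I|}D_I .$$

Indeed, for generic on-site energies both sides have the same degree, leading coefficient and simple zeros, and the identity extends by continuity. Extending $I$ by one site at either or both ends expresses the other entries of $M_I$ as bounded combinations of such $22$ entries.

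For $\eta>0$, we have $|D_I(E)|\le|D_I(E+i\eta)|$. Also, $u(E+i\eta)\downarrow u(E)$ locally uniformly, by Dini's theorem. Equation (A1) therefore gives $\|M_I\|\le C_\varepsilon e^{(p+u(E)+\varepsilon)|I|}$ on compact sets of energies.

It suffices to treat compact $J\subset(0,\kappa_c)$. Choose $\gamma_0>0$ with $\gamma_V>2\gamma_0$ on $J$. Fix $\varepsilon<\gamma_0/40$ and set

$$\mathcal E=\{E:\ \gamma(E)\ge\gamma_0,\ u(E)\le\ln(V/2)+\varepsilon\}.$$

By Eqs. (A1) and (A2), this compact set contains all but $o(L)$ of the eigenvalues with $j/L\in J$.

For $E\in\mathcal E$, choose $|\zeta|\le1$ with $\zeta+\zeta^{-1}=2z/V$. Then $|\zeta|=re^{\gamma}$, and

$$B_n=\frac V{2\zeta}\big(1-\zeta e^{2\pi in\alpha}\big)\big(1-\zeta e^{-2\pi in\alpha}\big). \tag{C3}$$

With $\Lambda=V/2r$, we obtain, uniformly on $\mathcal E$,

$$\|M_I\|\le C\Lambda^{|I|}e^{2\varepsilon|I|},\qquad|\pi_I|\le C\Lambda^{|I|}e^{(\varepsilon-\gamma)|I|}. \tag{C4}$$

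**Step 3: at most one resonant region in the bulk.** Let $k=5\lceil L^{1/3}\rceil$. Call a site $n$ *good* for $E$ if there is an interval $I=[l,l+k-1]\subset[1,L]$ with

$$k/5\le n-l\le4k/5,\qquad|D_I(E)|\ge2(V/2)^ke^{-\varepsilon k}.$$

By reflection symmetry, $D_I(E)=\mathcal P(y_l)$, where $y_l=\cos2\pi\alpha(l+\frac{k-1}2)$. The polynomial $\mathcal P$ has degree $k$ and leading coefficient $(-V)^k$.

Take two sites of $[k+1,L-k]$ that are more than $k$ apart. Their admissible values of $l$ form two disjoint intervals, each with more than $3k/5$ elements. Select $k+1$ values forming two subintervals. Lagrange interpolation gives

$$V^k\le\sum_l\frac{|\mathcal P(y_l)|}{\prod_{l'\ne l}|y_l-y_{l'}|},$$

where

$$|y_l-y_{l'}|=\tfrac12\,\big|1-e^{2\pi i(l-l')\alpha}\big|\,\big|1-e^{2\pi i(l+l'+k-1)\alpha}\big| .$$

Each of the last two factors is at least $4c_0(2L)^{-\nu}$, and $\ln L=o(k)$. The index $l'$ runs over at most three intervals, so Eq. (C1) bounds each denominator below by $2^{-k}e^{-\varepsilon k/2}$ for large $L$. At least one of the two sites is therefore good. Consequently, there is $n_E\in[k+1,L-k+1]$ such that every site outside

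$$\mathcal S(E)=[1,k]\cup[n_E,n_E+k]\cup[L-k+1,L+1]$$

is good for $E$.

Since $|\partial_ED_I|\le C^k$, there is a constant $A$ such that these determinants remain at least $(V/2)^ke^{-\varepsilon k}$ in modulus when $E$ moves by at most $e^{-Ak}$. Let $\psi$ be an eigenvector whose eigenvalue lies in $\mathcal E$ and within $e^{-Ak}$ of $E$. For a good site $n$, put $I'=[l,n-1]$, $I''=[n,l+k-1]$, $M'=M_{I'}$ and $M''=M_{I''}$, all evaluated at that eigenvalue. Equation (C2) gives

$$\begin{pmatrix}M'_{22}&-M'_{12}\\M''_{21}&M''_{22}\end{pmatrix}X_n=\begin{pmatrix}\pi_{I'}X_l^-\\\pi_{I''}X_{l+k}^+\end{pmatrix}.$$

The determinant of this system is $(M_I)_{22}$, of modulus at least $\Lambda^ke^{-\varepsilon k}$. Cramer's rule and Eq. (C4) give, for large $L$,

$$|X_n|\le\max_{n'\in\{l,\,l+k\}}e^{-\gamma'|n-n'|}|X_{n'}|,\qquad\gamma'=\gamma-20\varepsilon\ge\gamma_0/2 .$$

Iterate this until $\mathcal S(E)$ is reached. Each step gains a fixed factor, so a nonterminating iteration gives $X_n=0$. Hence

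$$|X_n|\le\max_{n'\in\mathcal S(E)}e^{-\gamma'|n-n'|}|X_{n'}| . \tag{C5}$$

Thus $\psi$ has weight $1-o(1)$ on the $O(k)$ sites within distance $k$ of $\mathcal S(E)$. Since $\sum_j|\psi_j(n)|^2=1$, any interval of length $e^{-Ak}$ contains at most $O(k)$ eigenvalues belonging to $\mathcal E$.

**Step 4: the boundary weight.** Fix an integer $m$ with $(m-1)\gamma_0/2>A+1$. Among the levels in $\mathcal E$, discard:

- those within $e^{-Ak}$ of the spectrum of $h_{[1,mk]}$;
- those with weight above $1/k$ on the $4k$ sites nearest the ends.

Each class has $O(k^2)=o(L)$ members, the first by Step 3 and the second by completeness. Every remaining eigenvector has weight $1-o(1)$ on $[n_j-k,n_j+2k]$, where $n_j=n_{E_j}$.

On $[1,mk]$, the eigenvalue equation reads

$$\big[(E_j-h_{[1,mk]})\psi_j\big](n)=r^{mk+1-n}X_{mk+1}^+ .$$

The resolvent has norm at most $e^{Ak}$. Therefore $\Omega=\max_{n\le k}|X_n|$ satisfies $\Omega\le Ce^{Ak}|X_{mk+1}|$. Equation (C5) then gives

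$$\Omega\le Ce^{Ak}\max\big\{e^{-\gamma'(m-1)k}\,\Omega,\ e^{-\gamma'(n_j-mk-1)}\big\}.$$

By the choice of $m$, the first alternative contributes at most $Ce^{-k}\Omega$ and can be dropped. Since $|\psi_j(1)|\le2\Omega$,

$$-\tfrac1L\ln g_j\ge2\gamma(E_j)\,n_j/L-40\varepsilon-o(1). \tag{C6}$$

For the converse we must avoid small $B_n$. By Eq. (3), the set of $V$ in a compact subinterval of $(0,\infty)$ for which $|B_n(E_j)|<L^{-4}$ has measure $O(L^{-4})$. Sum over $j,n\le L$ and over $L$. The Borel–Cantelli lemma shows that, for almost every $V$, all these factors are at least $L^{-4}$ once $L$ is large. Equations (C1) and (C3) then give

$$|\pi_{[1,n-1]}|\ge\Lambda^{n}e^{-(\gamma+\varepsilon)n}L^{-C}.$$

Some $n=n_j+O(k)$ has $|X_n|\ge1/L$. Moreover, $\pi_{[1,n-1]}X_n=M_{[1,n-1]}X_1$ and $|X_1|=|B_1\psi_j(1)|$. With Eq. (C4), this yields

$$-\tfrac1L\ln g_j\le2\gamma(E_j)\,n_j/L+6\varepsilon+o(1). \tag{C7}$$

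**Step 5: distribution of the centers.** Let $J'\subset J$ be an interval. Equation (A1) and the continuity of $N_V$ give

$$\sum_{j/L\in J'}\big\|1_{[1,xL]}\psi_j\big\|^2=x|J'|L+o(L).$$

A retained level contributes $1-o(1)$ if $n_j\le xL-2k$, and $o(1)$ if $n_j>xL+k$. Applying this at $x\pm\delta$ and letting $\delta\to0$ shows that the points $(j/L,\,n_j/L)$ are asymptotically uniform on $J\times[0,1]$.

At fixed $\kappa$, the set $\{x\in[0,1]:2\gamma_V(\kappa)x\le s\}$ has length $\min\{1,s/2\gamma_V(\kappa)\}$. As $\varepsilon\to0$, Eq. (C6) gives the upper bound in (b) for every $V$. Equation (C7) gives the matching lower bound for almost every $V$. ∎
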